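\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\sE}{{\mathsf E}}
\newcommand{\sN}{{\mathsf N}}
\newcommand{\op}{\operatorname{Op}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
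\newcommand{\rk}{\operatorname{rk}}
\newcommand{\BS}{\operatorname{BS}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Dunkl operators and strict quantization of symplectic orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $(X,\omega)$ be a closed effective symplectic orbifold with arbitrary isotropy groups. We construct a family of global symplectic reflection algebras on $X$ which is entire in a parameter running over the degree two Chen--Ruan cohomology. For every real value of the parameter, we determine exactly when the star product is the asymptotic expansion of a quantization by matrices whose size obeys Weyl's law. The answer is a Bohr--Sommerfeld condition shifted by the Dunkl parameters. Its branches come from unitary modules of rank one over rational Cherednik algebras, and there is always at least one branch. In this sense both formal parameters in the theorem of Halbout and Tang become real numbers.
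\end{abstract}
\maketitle

\section{Introduction}

In this paper, we realize deformations of quantized symplectic orbifolds by matrices. Let $(X,\omega)$ be a closed symplectic orbifold of dimension $2n$. The Hochschild cohomology of a deformation quantization of $X$ is its Chen--Ruan cohomology \cite{DE,PPTT}. So, besides $H^2(X)$, there is one infinitesimal deformation for each codimension 2 component of the inertia orbifold. Dolgushev and Etingof \cite{DE} conjectured that such deformations are unobstructed. For linear actions they are the symplectic reflection algebras \cite{EG}. For cotangent bundles they are Etingof's sheaves of Cherednik algebras \cite{E}; see also \cite{V}.

\medskip

Halbout and Tang \cite[Theorem 4.2]{HT} constructed a nontrivial deformation for closed orbifolds with isotropy $\Z_2$. Their product is a formal series in a Planck constant $\hbar_1$ and a Dunkl parameter $\hbar_2$. They ask how to treat other groups, and whether $\hbar_2$ can be a number.

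\medskip

We allow all isotropy groups, and we give numerical values to both parameters. We construct star products $\star_{k,\alpha}$ whose coefficients are entire functions of the Dunkl parameters $k$ and of a class $\alpha\in H^2(X)$. For real $k$ and $\alpha$, we then look for matrices $Q_\hbar(a)$, of the size predicted by Weyl's law, such that
\[
Q_\hbar(a)Q_\hbar(b)\sim Q_\hbar(a\star_{k,\alpha}b),\qquad Q_\hbar(a^*)=Q_\hbar(a)^*,\qquad \|Q_\hbar(a)\|\to\|a\|_{C^0}.
\]
The expansion is in operator norm and to all orders. Our main result, Theorem \ref{thm:main}, says that such matrices exist if and only if, up to $O(\hbar^\infty)$,
\[
\frac1{2\pi}\Big(\frac{[\omega]}\hbar+\alpha\Big)+\sum_Y\frac{j_Y+k_{Y,j_Y}}{m_Y}\,[Y]\quad\text{is integral}
\]
for some \emph{unitary type} $j$. Here $Y$ runs over the codimension 2 strata, $m_Y$ is the order of the isotropy group of $Y$, and $j_Y$ labels a character of this group. Unitarity of $j$ is a local algebraic condition, and every real $k$ has a unitary type. There is no smallness or genericity assumption on $k$, and $X$ need not be K\"ahler, prequantizable or a global quotient.

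\medskip

The closest analytic results that we know concern the undeformed case $k=0$. They are Fedosov's asymptotic operator representations of manifolds \cite[Chapter 7]{F}, and Berezin--Toeplitz quantization \cite{BMS}, which Ma and Marinescu extended to orbifolds \cite{MM}.

\medskip

From \cite{HT} we take the plan of building a calculus from Dunkl operators and comparing it with the Moyal product on a punctured neighborhood. We do not use the results of that paper. Our calculus is Anderson's Weyl calculus \cite{An} for the generators of a Cherednik algebra; a related integral formula for $\R^2/\Z_2$ is in \cite{SSS}. We pass between strata by a smooth version of the isomorphism of Bezrukavnikov and Etingof \cite{BE}. The gluing follows ideas of Karasev and Maslov \cite{KM} and of Deligne \cite{De}. The main new tool is a microlocal Stone--von Neumann theorem for Cherednik algebras, Theorem \ref{thm:local}.

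\medskip

Section 2 recalls Dunkl operators. Section 3 develops the local calculus and states Theorem \ref{thm:local}. Section 4 contains the globalization and the main theorem. Theorem \ref{thm:local} is proved in Section 5.

\medskip

We leave two questions open.
\begin{enumerate}
\item We only treat matrices of the smallest possible size. Larger realizations should be governed by unitary representations of twisted versions of the orbifold Hecke algebras of \cite{E}.
\item We keep $k$ fixed as $\hbar\to0$. When $\hbar k$ is fixed, one expects a quantization of a global Calogero--Moser space.
\end{enumerate}

\section{Dunkl operators}\label{sec:dunkl}

We refer to \cite{DO,EG,ES} for the material before Lemma \ref{lem:rankone}. Let $V=\C^n$ with $\omega=i\sum dz_\mu\wedge d\bar z_\mu$, and let $G\subset U(n)$ be finite. The pointwise stabilizer $G_H$ of a reflection hyperplane $H$ is cyclic, of order $m_H$. Let $\ell_H=\sum\ell_{H\mu}z_\mu$ be a unit linear form vanishing on $H$. Let $\epsilon_{H,l}\in\C G_H$ be the idempotent of the character by which $G_H$ acts on $\ell_H^l$.

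A parameter $k$ is a $G$-invariant collection of numbers $k_{H,l}$, $l\in\Z/m_H$, with $k_{H,0}=0$. The Dunkl operators
\[
z_\mu^*=\hbar\Big(\frac{\partial}{\partial z_\mu}+\sum_H\frac{\ell_{H\mu}}{\ell_H}\sum_lk_{H,l}\,\epsilon_{H,l}\Big)
\]
transform under $G$ like $\bar z_\mu$. They satisfy $[z_\mu,z_\nu]=[z_\mu^*,z_\nu^*]=0$ and
\[
[z_\mu^*,z_\nu]=\hbar\kappa_{\mu\nu},\qquad
\kappa_{\mu\nu}=\delta_{\mu\nu}+\sum_H\ell_{H\mu}\bar\ell_{H\nu}\sum_l(k_{H,l+1}-k_{H,l})\,\epsilon_{H,l}.
\]
The inner sum involves only nontrivial elements of $G_H$. These relations define the rational Cherednik algebra $\HH$, which has the PBW property \cite[Theorem 1.3]{EG}. For $\Z_2=\{1,\gamma\}$ acting on $\C$ we get $[z^*,z]=\hbar(1+k\gamma)$, so $\hbar$ and $k/2$ play the roles of $\hbar_1$ and $\hbar_2$. Put
\[
c=\sum_{H,l}k_{H,l}\,\epsilon_{H,l},\qquad \bn=\sum_\mu z_\mu z_\mu^*,\qquad \be=\bn-\hbar c.
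\]
Then $[\be,z_\mu]=\hbar z_\mu$ and $[\be,z_\mu^*]=-\hbar z_\mu^*$. The element $c$ is central in $\C G$, and $c_\tau$ denotes its value on an irreducible representation $\tau$.

Now let $k$ be real and $\hbar>0$; the value of $\hbar$ only rescales the generators. The standard module $M(\tau)=\C[V]\otimes\tau$ has a Hermitian form for which $z_\mu^*$ is adjoint to $z_\mu$. The quotient $L(\tau)$ by its radical is simple, and is called unitary if the form on it is positive. A \emph{unitary module} is a sum $L=\bigoplus L(\tau)\otimes\cK_\tau$ of unitary $L(\tau)$, with Hilbert spaces $\cK_\tau$. It is graded by the polynomial degree. The eigenvalues of $\bn/\hbar$ on $L^d$ have the form $d+c_\sigma-c_\tau$, and there are no singular vectors of positive degree. Hence, for some $\delta,C>0$,
\begin{equation}\label{eq:n}
\bn=0\ \text{ on }L^0,\qquad \bn\ge\delta\hbar\ \text{ and }\ |\bn-\hbar d|\le C\hbar\ \text{ on }L^d,\ d\ge1.
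\end{equation}

A linear character $\chi$ has \emph{type} $j=(j_H)$, $0\le j_H<m_H$, if $\chi(\epsilon_{H,j_H})=1$. Every invariant $j$ occurs, as the type of the semi-invariant $\prod\ell_H^{j_H}$. Suppose that $k_{H,j_H}=\min_lk_{H,l}$ for all $H$. Then the eigenvalues of $\bn$ on $M(\chi)^d$ are at least $\hbar d$ along the segment from $0$ to $k$. The form never degenerates there, so $M(\chi)$ is simple and unitary.

If $G=\Z_m$ acts on $z_1$ alone, we write $M(j)$ for $M(\chi)$. Its $z_1$-factor has a basis $v_l=z_1^{l-j}\otimes\chi$, $l\ge j$, with $z_1z_1^*v_l=\hbar(l+k_l-j-k_j)v_l$. So $M(j)$ is simple and unitary exactly when
\begin{equation}\label{eq:pos}
l+k_l>j+k_j\quad\text{for all integers }l>j.
\end{equation}

For $y\in V$, Bezrukavnikov and Etingof \cite[Section 3]{BE} construct an exact functor $\Res_y$ from the category $\mathcal O$ of $(V,G)$ to that of $(V,G_y)$, with an exact right adjoint $\Ind_y$. As an equivariant module over functions, the completion of $\Res_yL$ at $0$ is the completion of $L$ at $y$. The classes of the $M(\tau)$ form a basis of the Grothendieck group, and the two functors act on them by restriction and induction of $\tau$.

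The \emph{rank} of a module is its generic rank over $\C[V]$. Two nonzero ideals of $\C[V]$ intersect, so $M(\chi)$ has a unique simple submodule $N(\chi)$. It has rank one.

\begin{lemma}\label{lem:rankone}
We have $\Res_yN(\chi)=N(\chi|_{G_y})$. Every simple module of rank one is $N(\chi)$ for some $\chi$ such that all $M(\chi|_{G_H})$ are simple.
\end{lemma}
\begin{proof}
The module $\Res_yM(\chi)$ is free of rank one, so it is $M(\chi|_{G_y})$. A quotient $S$ of $\Res_yN(\chi)$ by a nonzero submodule therefore has rank zero, and so does $\Ind_yS$. Hence $\Hom(\Res_yN(\chi),S)=\Hom(N(\chi),\Ind_yS)=0$, and $S=0$. This proves the first claim.

Let $L$ be simple of rank one. For an invariant polynomial $f$ we have $[z_\mu^*,f]=\hbar\partial_\mu f$. So the torsion of $L$ is a submodule and vanishes. Also, $f\xi\in L$ implies $f^2z_\mu^*\xi\in L$ for $\xi\in L\otimes_{\C[V]}\C(V)$. Thus $\HH$ acts on the reflexive hull of $L$. The hull is graded and free of rank one, so it is some $M(\chi)$. It agrees with $L$ in codimension one, and the first claim finishes the proof.
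\end{proof}

\section{Pseudodifferential operators and a Moyal type formula}

We fix a finite dimensional real vector space $P$ and a linear map $p\mapsto k$. All functions are allowed to be entire in $p\in P_\C$, and $f^*(x,p)=\overline{f(x,\bar p)}$. A \emph{constant} is an element of $\mathcal O(P_\C)[[\hbar]]$.

\subsection{The product}
A real linear function $v$ on $V$ defines an element of $\HH$ by $\bar z_\mu\mapsto z_\mu^*$. We have $[v,w]=i\hbar\kappa(v,w)$ with $\kappa(v,w)\in\C G$. The coefficient of $1$ in $\kappa(v,w)$ is the Poisson bracket $\{v,w\}$; this fixes its sign. Put $u_t=v+tw$. Differentiating $e^{iu_t}e^{i(1-t)w}$ in $t$ and using Duhamel's formula twice, we get
\begin{equation}\label{eq:duhamel}
e^{iv}e^{iw}=e^{i(v+w)}-i\hbar\int_0^1\!\!\int_0^1s\,e^{isu_t}\kappa(v,w)\,e^{i(1-s)u_t}e^{i(1-t)w}\,ds\,dt.
\end{equation}
Move the group elements to the right and apply \eqref{eq:duhamel} repeatedly. This gives
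\begin{equation}\label{eq:iterate}
e^{iv}e^{iw}=\sum_{l<N}\hbar^l\sum\int q(\tau,v,w)\,e^{i(A_\tau v+B_\tau w)}\,d\tau\ g\ +\ \hbar^NR_N(v,w).
\end{equation}
The inner sums are finite and $\tau$ runs over cubes. The $q$ are polynomials, also in $k$, and the linear maps $A_\tau,B_\tau$ are polynomial in $\tau$. The remainder has the same form with products of several exponentials, and each of its terms contains a coefficient of $\kappa(v,w)$ as a factor. Define
\[
(f\star f')(x)=\sum_l\hbar^l\sum\int\big(q(\tau,-i\partial,-i\partial')(f\otimes f')\big)(A_\tau^tx,B_\tau^tx)\,d\tau\ g,
\]
and extend this to $C^\infty(V)\rtimes G[[\hbar]]$ by $fg\star f'g'=(f\star g(f'))gg'$.

The coefficients of $\star$ are continuous. Expanding \eqref{eq:iterate} in $v$ and $w$ shows that symmetrization carries $\star$ on polynomials to the product of $\HH$. By density, $\star$ is associative and compatible with the involution $(fg)^*=g^{-1}f^*$. For $k=0$ it is the Moyal product. From now on we omit $\star$. The \emph{symbol} of an element is its class modulo $\hbar$. A symbol is \emph{scalar} if it is an invariant function.

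\subsection{Localization}
The coefficients of the product are not local operators, but the algebra can be localized as in \cite{Ka}. Modulo $\hbar^N$, an element $s$ with scalar symbol satisfies $(\ad s)^N=0$. So the elements whose symbol is scalar, independent of $p$ and nowhere zero on an open set $U\subset V/G$ form a denominator set. We localize, sheafify, and pass to the limit in $N$. Localization is exact, so we obtain a sheaf of $*$-algebras $\cA$ on $V/G$ in which each $\hbar^l\cA/\hbar^{l+1}\cA$ is the fine sheaf of symbols.

The following facts are proved order by order in $\hbar$. The global sections of $\cA$ form the algebra above. For disjoint closed sets there is a cutoff section, with scalar symbol independent of $p$, equal to $0$ near one set and to $1$ near the other. A self-adjoint section whose symbol is positive, scalar and independent of $p$ has a square root. Finally, there are partitions of unity $\sum\psi_\mu^*\psi_\mu=1$. We write $\cA_c(U)$ for the sections with compact support. The sections supported in a given compact set form a closed subspace of the Fr\'echet algebra $\cA(V/G)$.

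Let $\cM$ be the space of functions $f=\int e^{iv}d\hat f(v)$, where $\hat f$ is a complex measure with finite moments of all orders. By \eqref{eq:iterate}, $\cM\rtimes G[[\hbar]]$ is a subalgebra. It contains $\cA_c(V/G)$. Indeed, let $\phi\in C_c^\infty(V)^G$ equal $1$ near $\supp a$. Modulo $\hbar^N$, the star polynomial $\psi=1-(1-\phi^N)^N$ has compact support and equals $1$ near $\supp a$. So $a=\psi a_0+\hbar a'$, where $a_0$ is the symbol of $a$ and $a'$ has compact support modulo $\hbar^{N-1}$. We conclude by induction. On sections with fixed support the inclusion is continuous, by the closed graph theorem.

Isomorphisms of sheaves will be continuous and linear over the constants. They preserve the involution unless we say otherwise.

\begin{lemma}\label{lem:calculus}
Let $\cA'$ be another such sheaf, or a corner of one, whose symbols are identified with those of $\cA$ over an open set. Let $Y(v)$ and $Y(g)$ be sections of $\cA'$, with symbols $v$ and $g$, which satisfy the relations of $\HH$. Then $fg\mapsto\int e^{iY(v)}d\hat f(v)\,Y(g)$ defines an isomorphism $\cA\to\cA'$ over this set, with $v\mapsto Y(v)$. It preserves the involution if $Y$ does.
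\end{lemma}
\begin{proof}
Duhamel's formula constructs $e^{iY(v)}$ order by order. The symbol $v$ is real, so each seminorm of $e^{iY(v)}$ grows polynomially in $v$, and the integral converges. The identities \eqref{eq:duhamel} and \eqref{eq:iterate} hold for these exponentials, so we get a homomorphism on $\cM\rtimes G[[\hbar]]$. It is the identity on symbols. Hence it passes to the localizations and is an isomorphism there. Differentiating $e^{itv}$ gives $v\mapsto Y(v)$.
\end{proof}

A \emph{chart} is an open subset of $V/G$ with the Hermitian bundle $V\times(\C G\otimes\C^r)$. The endomorphisms of this bundle are deformed by $\operatorname{Mat}_r(\cA)$. We usually suppress the matrix factor. A \emph{change of charts} is a local isomorphism of symplectic orbifolds with Hermitian bundles which matches the parameters $k$.

\begin{proposition}\label{prop:lift}
\begin{enumerate}
\item Every change of charts lifts locally to an isomorphism of the sheaves $\cA$.
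\item An automorphism which is the identity on symbols is locally $\Ad u$, where $u$ is unitary with scalar symbol. Central sections are locally constant.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\delta$ be a derivation of the symbols on a ball around $0$. After subtracting an inner derivation, it kills $G$. Write $\delta f=\sum\delta_g(f)g$. Then $\delta_1$ is an invariant vector field, and $\delta(ff')=\delta(f'f)$ gives
\[
(f-gf)\,\delta_g(f')=(f'-gf')\,\delta_g(f).
\]
For $g\ne1$, let $w$ be a holomorphic linear eigenfunction of $g$ with $gw\ne w$. The Koszul complex of $(w,\bar w)$ on smooth functions is exact in positive degrees, so $\delta_g(w)=(w-gw)b_g$ with $b_g$ smooth. It follows that $\delta_g(f)=(f-gf)b_g$ for all $f$. Thus $\delta-\delta_1$ is inner. In particular, a real invariant function $h$ has a self-adjoint lift $\tilde h$ such that $(i\hbar)^{-1}\ad\tilde h$ induces exactly $\{h,\cdot\}$ on symbols.

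(1) Unitary linear changes of coordinates lift, and a unitary change of frame lifts to an inner automorphism. Up to these, a change of charts is locally composed of the following two kinds and their inverses.

(a) \emph{A germ of an equivariant symplectomorphism of $(V,0)$.} Dilations deform it to its linear part, and the centralizer of $G$ in the symplectic group is connected. So it is the time one map of a compactly supported invariant Hamiltonian $h_t$ whose flow fixes $0$. Duhamel's formula integrates $(i\hbar)^{-1}\ad\tilde h_t$ order by order to a path of automorphisms.

(b) \emph{The translation from $V/G$ near $y$ to $V/G_y$ near $0$.} Choose a holomorphic linear function $\ell$ and a ball $B$ around $y$ such that the distinct balls $gB$ have disjoint images under $\ell$. Lift their characteristic functions to orthogonal idempotents with sum $1$. On off-diagonal blocks $\ad\ell$ is invertible modulo $\hbar$. By successive conjugations we can therefore make the idempotents commute with $\ell$. Then everything that commutes with $\ell$ is block diagonal. This applies to the $z_\mu$, and then to the $G$-translates of the idempotents. So $G$ permutes the idempotents.

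Let $q$ and $q'$ be the idempotents of $y$ and of another point $y'$ of the orbit. A reflection taking $y'$ to $y$ has the hyperplane $H$ orthogonal to $y-y'$. Solving the relation for $[z_\mu^*,\ell]$ in the off-diagonal blocks, we find
\[
qz_\mu^*q'=\ell_{H\mu}b,\qquad q'z_\mu^*q=\ell_{H\mu}b',
\]
with $b,b'$ independent of $\mu$. Both blocks vanish if there is no such reflection. Hence $qz_\mu^*q'z_\nu^*q$ is symmetric in $\mu,\nu$, and the $qz_\mu^*q$ commute. Moreover $q\kappa_{\mu\nu}q$ retains exactly the hyperplanes through $y$. So $q(z_\mu-y_\mu)$, $q(z_\mu^*-\bar y_\mu)q$ and $qg$, $g\in G_y$, satisfy the relations for $G_y$.

Lemma \ref{lem:calculus} and the matrix units $gqg'^{-1}$ now give an isomorphism $\Phi$, which may not preserve the involution. Put $\Phi^\dagger(a)=\Phi(a^*)^*$ and $\Psi=\Phi^{-1}\Phi^\dagger$. Then $\Psi=1+O(\hbar)$ and $\Psi^\dagger=\Psi^{-1}$, so $\Phi\Psi^{1/2}$ preserves the involution.

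(2) By (1) we may work on a ball around $0$. Let $\Phi=1+\hbar^l\delta+\cdots$. The derivation $\hbar^{-l}\log\Phi$ induces $\delta$, so $\delta$ preserves the Poisson bracket of invariant functions. Therefore $\delta=\{h,\cdot\}+\ad b$, with $h$ real and invariant and $b$ skew-adjoint. Conjugation by $\exp(-i\hbar^{l-1}\tilde h)$ accounts for $h$. For $l=1$ we use any unitary lift of $e^{-ih}$, which only changes $b$. Conjugation by $\exp(\hbar^lb)$ accounts for $b$. The product of these corrections converges.

The symbol of a central section is scalar and Poisson commutes with all invariant functions, so it is locally constant. We subtract it and repeat.
\end{proof}

\subsection{Operators}
Let $\Sigma$ be a set of pairs $(\hbar,p)$, with $0<\hbar\le1$ and $p$ in a bounded subset of $P$. We consider families of Hilbert spaces and operators indexed by $\Sigma$. Only small $\hbar$ matter. A family is \emph{negligible} if its norm is $O(\hbar^N)$ for every $N$, and $\equiv$ means equality up to negligible families. Let $\cB(\cH,\cH')$ be the space of bounded families modulo negligible ones. By Borel's lemma, power series in $\hbar$ can be summed in it. We write $\{T\le t\}$ for a spectral subspace of a self-adjoint operator $T$. Two situations occur.
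\begin{itemize}
\item[(F)] The parameter $k$ is fixed.
\item[(C)] $\Sigma=(0,1]\times K$, where $K$ is a closed ball around $0$ in $P$ on which $\|c\|\le1/8$ for all groups under consideration. All families are norm continuous in $p$. The only unitary module used is $\cF=M(\C)$.
\end{itemize}

\begin{definition}
A \emph{module} on $U$ is a $*$-homomorphism $\pi:\cA_c(U)\to\cB(\cH,\cH)$ which is linear over the constants and continuous in the following sense. For each $N$ and each compact set, on the sections supported in this set, $\pi$ is represented up to $O(\hbar^N)$ by a continuous $\mathcal O(P_\C)$-linear map into bounded families. An \emph{intertwiner} $\pi\to\pi'$ is a linear map $W:\cA_c(U)\to\cB(\cH,\cH')$ with $W(ab)=W(a)\pi(b)=\pi'(a)W(b)$.
\end{definition}

We put $(W'W)(ab)=W'(a)W(b)$ and $W^*(a)=W(a^*)^*$. The identity intertwiner is $\pi$, and an \emph{isomorphism} is a unitary intertwiner. By partitions of unity, intertwiners form a sheaf. Matrix units identify the modules over $\operatorname{Mat}_r(\cA)$ with those over $\cA$, up to isomorphism.

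Let $L$ be a unitary module, completed to a Hilbert space. By \eqref{eq:n}, vectors of finite degree are entire vectors for every $v$. So $v$ is essentially self-adjoint, and \eqref{eq:duhamel} holds for the unitary operators $e^{iv}$. For $f\in\cM$ put
\[
\op(fg)=\int e^{iv}\,d\hat f(v)\ g.
\]
The norm of $R_N(v,w)$ is bounded by a polynomial. Hence $\op$ is a module on $V/G$, which we also denote by $L$.

Let $\op_N$ be the truncation of $\op$ at order $\hbar^N$. For $a\in\cA_c$, the factor $\kappa$ in the remainder gives $\op_N(a)e^{itv}=\op_N(ae^{itv})+O(t\hbar^N)$. Differentiating at $t=0$, we obtain
\begin{equation}\label{eq:opv}
\op_N(a)\,v=\op_N(av)+O(\hbar^N).
\end{equation}
We will often use Sylvester's inequality: if $A\ge t'>t\ge B$, then $\|T\|\le\|AT-TB\|/(t'-t)$.

\begin{lemma}\label{lem:energy}
Let $\pi$ be a module on $U$. Let $h\in\R+\cA_c(U)$ be self-adjoint, with scalar symbol $h_0$ independent of $p$, and let $a\in\C+\cA_c(U)$. If $h_0>t$ on $\supp a$, then $\pi(a)$ is negligible on $\{\pi(h)\le t\}$. The same holds with the inequalities reversed. For $\pi=\op$, $a\in\cA_c$ and $t>0$, both statements also hold with $\be$ and $|z|^2$ in place of $\pi(h)$ and $h_0$.
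\end{lemma}
\begin{proof}
Let $\Pi$ be the spectral projection. Choose a self-adjoint $h'\in\R+\cA_c(U)$ which equals $h$ near $\supp a$ and has scalar symbol larger than some $t'>t$. Since $h'-t'$ is a square, $\pi(h')\ge t'-O(\hbar^\infty)$. With $a'=[h,a]/\hbar$ we have
\[
\pi(h')\,\pi(a)\Pi-\pi(a)\Pi\,\pi(h)\equiv\hbar\,\pi(a')\Pi.
\]
So $\|\pi(a)\Pi\|\le C\hbar\|\pi(a')\Pi\|+O(\hbar^\infty)$. As $\supp a'\subset\supp a$, we can iterate. For $\be$, the displayed identity follows from \eqref{eq:opv} after multiplication on the right by $(1+|\be|)^{-1}$. When $\Pi$ projects on $\{\be\ge t\}$, we multiply by $\be^{-1}$ and use $\|\pi(h')\|\le t'<t$.
\end{proof}

In particular, $\op(a)$ may be truncated to degrees $d\le C/\hbar$. In situation (C), we identify the spaces $\cF$ for different $p$ by orthonormalizing the monomials. The truncated operators are then continuous in $p$.

\begin{lemma}\label{lem:generators}
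Let $\pi$ be a module on $U$, and let $W:L\to\cH$ be a bounded family which vanishes in degrees $d>C/\hbar$. Suppose that $\pi(a)Wx\equiv\pi(ax)W$ for all $a\in\cA_c(U)$, whenever $x$ is a linear function or an element of $G$. Then this holds for all $x\in\cA_c$, so $a\mapsto\pi(a)W$ is an intertwiner.
\end{lemma}
\begin{proof}
Represent $\pi$ up to $O(\hbar^N)$ by a continuous map. By the Banach--Steinhaus theorem, the error in the hypothesis is at most $\hbar^N$ times a seminorm of $a$. So the $t$-derivative of $\pi(ae^{itv})We^{i(1-t)v}$ is bounded by $\hbar^N$ times a polynomial in $v$. Integrate over $t\in[0,1]$ and against $\hat f$.
\end{proof}

The following is the main result of this section. Its proof is postponed to Section \ref{sec:proof}.

\begin{theorem}\label{thm:local}
\begin{enumerate}
\item In situation (F), every module is isomorphic near $0$ to a unitary module $\bigoplus L(\tau)\otimes\cK_\tau$, where the $\cK_\tau$ are families of Hilbert spaces. In both situations, germs at $0$ of intertwiners $L\to L'$ between unitary modules correspond bijectively to $G$-maps in $\cB(L^0,L'^0)$.
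\item In situation (C), an isomorphism $\cF\to\pi$ near $0$, given at $p=0$, extends near $0$ to all $p\in K$.
\item In situation (F), let $L$ be simple and unitary, and let $y\in V$. Under any lift of a change to a chart centered at $y$, the module $L$ is isomorphic near $y$ to the direct sum of the composition factors of $\Res_yL$.
\end{enumerate}
\end{theorem}

\section{Quantization of orbifolds}

Let $(X,\omega)$ be a closed connected effective symplectic orbifold of dimension $2n>0$. Choose a Hermitian orbifold bundle $\cE$ whose fibers are multiples of the regular representations of the isotropy groups. Such a bundle exists by \cite[Theorem 1.1]{P}. We deform the algebra $A=C^\infty(X,\End\cE)$. For a global quotient $M/G$ we may take $\cE=M\times\C G$, and then $A=C^\infty(M)\rtimes G$. The algebra $C^\infty(X)$ is treated in Remark \ref{rmk:spherical}.

Let $X^\circ$ be the set of points with trivial isotropy, which we call regular. Let $X'$ be the union of $X^\circ$ with the connected codimension 2 strata $Y$. It is a topological manifold whose complement has codimension at least 4, so $H^2(X',\R)=H^2(X,\R)$. Let $\Lambda$ be the image of $H^2(X',\Z)$ in this space. The form $\omega$ coorients $Y$, which therefore has a class $[Y]\in\Lambda$. Let $m_Y$ be the order of its isotropy group. Our parameter space is
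\[
P=\prod_Y\R^{m_Y-1}\times H^2(X,\R)\ \ni\ p=(k,\alpha).
\]
The first factor has one coordinate $k_{Y,l}$, $0<l<m_Y$, for each codimension 2 component of the inertia orbifold. It gives a parameter in every chart.

\begin{definition}\label{dfn:main}
Let $k$ be real. A type $j=(j_Y)$, $0\le j_Y<m_Y$, is \emph{unitary} if
\begin{enumerate}
\item[(i)] the inequalities \eqref{eq:pos} hold for every $Y$, and
\item[(ii)] $N(\chi)$ is unitary for every character $\chi$ of type $j$ of an isotropy group.
\end{enumerate}
The \emph{Bohr--Sommerfeld set} is
\[
\BS(k)=\bigcup_{j\text{ unitary}}2\pi\Big(\Lambda-\sum_Y\frac{j_Y+k_{Y,j_Y}}{m_Y}[Y]\Big).
\]
Let $\star_p=\sum\hbar^lC_{l,p}$ be a family of star products on $A$. Let $I\subset(0,1]$ accumulate at $0$, and let $p_\hbar\in P$, $\hbar\in I$, be bounded. A \emph{matrix realization} consists of Hilbert spaces $\cH_\hbar$ and unital $*$-preserving linear maps $Q_\hbar:A\to\End\cH_\hbar$, for small $\hbar\in I$, with the following properties. For every $N$ there are $C$ and $m$ such that $\|Q_\hbar(a)\|\le C\|a\|_{C^m}$ and
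\[
\Big\|Q_\hbar(a)Q_\hbar(b)-\sum_{l<N}\hbar^lQ_\hbar\big(C_{l,p_\hbar}(a,b)\big)\Big\|\le C\hbar^N\|a\|_{C^m}\|b\|_{C^m}.
\]
Moreover $\|Q_\hbar(a)\|\to\|a\|_{C^0}$ and $(2\pi\hbar)^n\dim\cH_\hbar\to\rk\cE\int_X\omega^n/n!$.
\end{definition}

By Section \ref{sec:dunkl}, a type with $k_{Y,j_Y}=\min_lk_{Y,l}$ is unitary. So $\BS(k)$ is a nonempty finite union of translates of a lattice of full rank.

\begin{theorem}\label{thm:main}
There is a family of star products $\star_{k,\alpha}$ on $A$, with continuous coefficients which are entire in $(k,\alpha)\in P_\C$, having the following properties.
\begin{enumerate}
\item It is the algebra of global sections of a sheaf which is locally isomorphic to the smooth Cherednik algebra $\operatorname{Mat}_r(\cA)$ with parameter $k$. At $k=0$, its derivative in any nonzero direction of $k$ is a nontrivial deformation over $\C((\hbar))$.
\item Let $k$ be real, and let $\alpha_\hbar\in H^2(X,\R)$, $\hbar\in I$, be bounded. Then $\star_{k,\alpha_\hbar}$ has a matrix realization if and only if
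\[
\operatorname{dist}\big([\omega]/\hbar+\alpha_\hbar,\ \BS(k)\big)=O(\hbar^\infty),\qquad\hbar\in I.
\]
\end{enumerate}
\end{theorem}

The proof has four steps. The first three take place in situation (C) and produce the algebra. The sheaves and their isomorphisms are entire in $p$, so the algebra is defined for all $p$, although operators are used only for small $p$. The last step takes place in situation (F).

We will use two topological facts about a ball $B$ around $0$ in $V$. The regular part of $B/G$ is connected. Its fundamental group, divided by the normal subgroup generated by small loops around the codimension 2 strata, is
\begin{equation}\label{eq:pi1}
\pi_1\big((B/G)\cap X'\big)=G/G_{\rm ref},
\end{equation}
where $G_{\rm ref}$ is generated by the reflections. This follows from \cite{Ar}, since the preimage of $X'$ in $B$ is simply connected.

\subsection{Changes of charts}
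A \emph{pair} is the sheaf $\cA$ of a chart together with its module $\cF$. Setting $k=0$, while symbols still depend on $p$, gives the \emph{undeformed pair} $(\cA^0,\cF^0)$. This is the ordinary Weyl calculus $\op^0$ in the Bargmann representation. An isomorphism of pairs is an isomorphism of sheaves together with a compatible isomorphism of modules. A unitary section $u$ acts on a pair by $\Ad u$ and $a\mapsto\op(ua)$.

Fix a compatible almost complex structure on $X$. In a chart, put $\beta=\frac i2\sum(z_\mu d\bar z_\mu-\bar z_\mu dz_\mu)$. For $y\in V$, take the unit Gaussian attached to the complex structure at $y$, with positive inner product with $1$. Let $\xi_y\in\cF^0$ be its Weyl translate to $y$. Then $g\xi_y=\xi_{gy}$.

We use the following standard facts \cite[Chapter 8]{GS}, \cite[Chapter 11]{Z}, \cite[Chapter 4]{CR}. Let $\varphi$ be a germ of a symplectomorphism of $V$, and let $dS=\varphi^*\beta-\beta$. There are microlocally unitary semiclassical Fourier integral operators $F$ with classical symbols attached to $(\varphi,S)$. They conjugate the Weyl calculus to itself, acting by $\varphi$ on symbols. They are closed under composition, the functions $S$ being added. Those attached to $(\mathrm{id},0)$ are the unitary pseudodifferential operators, and $g\in U(n)$ is attached to $(g,0)$. Finally,
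\[
F\xi_y=\sigma(y)\,e^{iS(y)/\hbar}\,\xi_{\varphi(y)}+O(\hbar^{1/2})
\]
with $\sigma$ smooth of modulus one.

For a change of charts, we arrange that $\sigma$ is the transition matrix of $\cE$. Averaging over the isotropy group and taking the unitary part preserves this condition and makes $F$ equivariant. Since $\cF^0=(\cF^0\otimes\C G)^G$, we obtain local isomorphisms of pairs at $p=0$. We call them \emph{normalized}. Given $S$, they are unique up to a unitary section with symbol $1$.

Choose a finite good cover $\{U_\mu\}$ of $X$ by charts, and functions $S_{\mu\nu}=-S_{\nu\mu}$ with $dS_{\mu\nu}=\beta_\mu-\beta_\nu$. The constants $\omega_{\mu\nu\rho}=S_{\mu\nu}+S_{\nu\rho}+S_{\rho\mu}$ represent $[\omega]$. This fixes our sign for the \v Cech--de Rham isomorphism. The sheaves $\cI_{\mu\nu}$ of normalized isomorphisms from chart $\nu$ to chart $\mu$ satisfy
\[
\cI_{\mu\nu}\,\cI_{\nu\rho}=e^{i\omega_{\mu\nu\rho}/\hbar}\,\cI_{\mu\rho}.
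\]

Let $\cU$ be the sheaf of unitary sections whose symbol is scalar and equal to $1$ at $p=0$. Such a symbol has a unique logarithm vanishing at $p=0$. So $\cU$ has a complete $\hbar$-adic filtration whose quotients are central and are fine sheaves of vector spaces. In particular, every $\cU$-torsor has a global section. Let $\T$ be the group of scalar families of modulus one which equal $1$ at $p=0$, modulo negligible families.

\begin{lemma}\label{lem:pairs}
A normalized isomorphism extends locally to an isomorphism of pairs. An automorphism of a pair which is the identity on symbols, and lies in $\cU$ at $p=0$, is locally in $\cU\T$. The quotient $\cU\T/\cU$ is a constant sheaf of torsion-free abelian groups.
\end{lemma}
\begin{proof}
We may assume that the first chart is centered at the given point. By Proposition \ref{prop:lift}, the change of charts has a lift. After composing with an inner automorphism, it has the prescribed value at $p=0$. Theorem \ref{thm:local}(2) gives the first claim. The second follows from Proposition \ref{prop:lift}(2) and Theorem \ref{thm:local}(1).

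The logarithm vanishing at $p=0$ makes $\T$ a real vector space. The group $\cU\cap\T$ consists of the $e^{i\theta}$, where $\theta$ is a real constant vanishing at $p=0$. It is a subspace, so the quotient is torsion-free.
\end{proof}

\subsection{Quantization of the punctured disk}
Let $G=\Z_m$ act on $z_1$. In $\cA^0$, on $\{z_1\ne0\}$, put $\bn_1=z_1z_1^*$ and $w=\bn_1^{-1/2}z_1$. Then $w$ is unitary and $w\bn_1w^{-1}=\bn_1-\hbar$. Put $\lambda=j+k_j$. The section
\[
z_1'=(\bn_1+\hbar c-\hbar\lambda)^{1/2}\,w
\]
satisfies $[z_1'^*,z_1']=\hbar(1+w^{-1}cw-c)=\hbar\kappa_{11}$. Lemma \ref{lem:calculus} gives an isomorphism $\Phi_j:\cA\to\cA^0$ on $\{z_1\ne0\}$ which sends $z_1$ to $z_1'$ and fixes $G$ and the other coordinates.

\begin{lemma}\label{lem:disk}
In situation (C), $\Phi_0$ is part of an isomorphism of pairs on $\{z_1\ne0\}$ which is the identity at $p=0$. In situation (F), assume \eqref{eq:pos}. Then every local real primitive $\phi$ of $(j+k_j)\,d\arg z_1$ determines an isomorphism $\iota(\phi):\op^0\circ\,\Phi_0\to M(j)$, and $\iota(\phi+t)=e^{it}\iota(\phi)$ for $t\in\R$.
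\end{lemma}
\begin{proof}
Let $J:M(j)\to\cF^0$ be the equivariant isometry which takes $v_l/\|v_l\|$ to $z_1^l/\|z_1^l\|$. Then $Jz_1=(1+\hbar(c-\lambda)/\bn_1)^{1/2}z_1J$, and similarly for $z_1^*$. If $a$ has compact support in $\{z_1\ne0\}$, then $\op^0(a)$ is negligible on $\{\bn_1\le t\}$ for some $t>0$. On the complement the binomial series is an asymptotic expansion.

So Lemma \ref{lem:generators} applies to truncations of $J$. It gives an intertwiner $W:M(j)\to\op^0\circ\,\Phi_j$ with $WW^*=1$. At regular points the self-intertwiners of $M(j)$ are scalars, by Theorem \ref{thm:local}. Hence $W$ is an isomorphism. The case $j=0$ gives the first claim.

Let $u$ be the multiple of a local branch of $(w^m)^{\lambda/m}$ by a number, chosen so that its symbol is $e^{i\phi}$. It commutes with $w$, with $G$ and with the other coordinates, and $u\bn_1u^{-1}=\bn_1-\hbar\lambda$. Thus $\Phi_j=\Ad(u)\Phi_0$, and we put $\iota(\phi)=W^*u$.
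\end{proof}

\begin{proposition}\label{prop:trivial}
On the regular part of any $V/G$ there is an isomorphism $T$ from the pair to the undeformed pair which is the identity on symbols and lies in $\cU$ at $p=0$. In a chart centered at a generic point of a hyperplane, $T$ acts on the algebra as $\Ad(u)\Phi_0$, where $u\in\cU$ is defined on the whole regular part of a small ball.
\end{proposition}
\begin{proof}
A chart centered at a regular point has trivial group, so its pair is undeformed. By Lemma \ref{lem:pairs}, the isomorphisms in question therefore exist locally and form a $\cU\T$-torsor. Its quotient by $\cU$ is described by a monodromy homomorphism to a torsion-free group. Lemma \ref{lem:pairs} transports this torsor to a chart centered at a generic point of a hyperplane, where Lemma \ref{lem:disk} gives a section. So the monodromy factors through the finite group \eqref{eq:pi1} and is trivial. A section of the quotient lifts, because $\cU$-torsors are trivial.

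On a connected open set, two sections differ by a section of $\cU$ times one element of $\T$. This gives the last claim.
\end{proof}

\subsection{Global algebra}
Choose $T_\mu$ as in Proposition \ref{prop:trivial} for each chart. Consider an isomorphism of pairs $W$ which lifts the change from chart $\nu$ to chart $\mu$. We call it \emph{admissible} if its value at $p=0$ lies in $\cI_{\mu\nu}$, and if $T_\mu WT_\nu^{-1}$ lies locally in $\cU\,\cI_{\mu\nu}$ on the regular part.

Take any local extension $W$ of a normalized isomorphism. The failure of the second condition is a section of $\cU\T/\cU$. It is constant on the regular part of a small ball, so multiplying $W$ by an element of $\T$ makes it admissible. For the same reason, two admissible isomorphisms differ by a section of $\cU$. Hence there are admissible $W_{\mu\nu}=W_{\nu\mu}^{-1}$ on the whole of $U_\mu\cap U_\nu$.

Let $\alpha_{\mu\nu\rho}$ be a \v Cech cocycle for $\alpha$, depending linearly on $\alpha$, and put
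\[
\zeta_{\mu\nu\rho}=\exp i\big(\omega_{\mu\nu\rho}/\hbar+\alpha_{\mu\nu\rho}\big).
\]
Since $e^{i\alpha_{\mu\nu\rho}}\in\cU$, the defect $\zeta_{\mu\nu\rho}^{-1}W_{\mu\nu}W_{\nu\rho}W_{\rho\mu}$ is a section of $\cU$. Its leading term is a \v Cech 2-cocycle with values in a fine sheaf. We remove this term by multiplying the $W_{\mu\nu}$ by sections of $\cU$, and continue order by order. In the limit,
\begin{equation}\label{eq:cocycle}
W_{\mu\nu}W_{\nu\rho}=\zeta_{\mu\nu\rho}W_{\mu\rho}.
\end{equation}
The underlying isomorphisms of algebras satisfy the cocycle condition. They glue the local sheaves to a sheaf $\cA_X$.

Fix a finite cover of $X$ by balls $B_\mu/G_\mu$, each centered at the origin of a chart in which $\cA_X$ is identified with $\cA$. Choose a subordinate partition $\sum\psi_\mu^*\psi_\mu=1$. Choose invariant functions $\phi_\mu\in C_c^\infty(B_\mu)$ equal to $1$ near $\supp\psi_\mu$. For $a\in A$, regard the pointwise product $\phi_\mu a$ as a section of the local algebra, and put
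\begin{equation}\label{eq:section}
s_0(a)=\sum\psi_\mu^*(\phi_\mu a)\psi_\mu,\qquad s(a)=s_0(1)^{-1/2}s_0(a)\,s_0(1)^{-1/2}.
\end{equation}
This is a continuous unital $*$-preserving splitting of the symbol map. We define $\star_p$ by $s(a\star_pb)=s(a)s(b)$.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Only nontriviality remains. Let $\dot k$ be a direction whose component at $Y$ is nonzero, and let $y\in Y$. Suppose that the first order deformation splits as an extension of algebras. The ideal of sections vanishing near $y$ equals its square, so the splitting descends to the stalk at $y$. Apply it to $[z_1^*,z_1]=\hbar$. We find that $\dot\kappa_{11}=[z_1^*,a]+[z_1,b]$ for some $a,b$ in the undeformed stalk, with $\hbar$ inverted.

Some $g\ne1$ occurs in $\dot\kappa_{11}$; say $gz_1g^{-1}=\lambda z_1$. By the Moyal formula, the functional
\[
\sum_{g'}f_{g'}g'\ \longmapsto\ \exp\Big(\frac\hbar2\,\frac{1+\lambda}{1-\lambda}\,\partial_{z_1}\partial_{\bar z_1}\Big)f_g\,(0)
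\]
kills both commutators. It does not kill $\dot\kappa_{11}$, a contradiction.
\end{proof}

\subsection{Matrix realizations}
We now work in situation (F), with $\Sigma=\{(\hbar,(k,\alpha_\hbar)):\hbar\in I\}$. We may split $I$ into finitely many parts whenever this is convenient. Let $\mathbb S$ be the divisible group of scalar families of modulus one, modulo negligible families.

On $U_\mu\cap X^\circ$ we have the module $\pi_\mu^\circ=\op^0\circ\,T_\mu$. The isomorphisms $W^\circ_{\mu\nu}=T_\mu W_{\mu\nu}T_\nu^{-1}$ lie locally in $\cU\,\cI_{\mu\nu}$, so they make sense for every real $p$. They still satisfy \eqref{eq:cocycle}, which for them is an identity between sections of $\cU$.

Let $j$ satisfy (i). A \emph{system of type $j$} is a collection of modules on the members of an open cover of $X'$, with isomorphisms on overlaps satisfying the cocycle condition. We require the modules to be isomorphic to $\cF^0$ near regular points, and to $M(j_Y)$ near points of $Y$, in centered charts. By Theorem \ref{thm:local}(3), this does not depend on the charts.

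\begin{lemma}\label{lem:obstruction}
A system of type $j$ exists if and only if $[\omega]/\hbar+\alpha_\hbar+2\pi\sum_Y\frac{j_Y+k_{Y,j_Y}}{m_Y}[Y]$ lies within $O(\hbar^\infty)$ of $2\pi\Lambda$.
\end{lemma}
\begin{proof}
Refine $\{U_\mu\}$ to a good cover of $X'$, keeping the notation. Each member lies either in $X^\circ$ or in a small ball centered on some $Y$. In the first case put $\pi_\mu=\pi_\mu^\circ$, $\eta_\mu=0$ and $\iota_\mu(t)=e^{it}$. In the second put $\pi_\mu=M(j_Y)$ and $\eta_\mu=(j_Y+k_{Y,j_Y})\,d\arg z_1$. Proposition \ref{prop:trivial} and Lemma \ref{lem:disk} give isomorphisms $\iota_\mu(\phi):\pi_\mu^\circ\to\pi_\mu$ for local primitives $\phi$ of $\eta_\mu$.

The form $\eta_\mu-\eta_\nu$ has no period around $Y$. So it equals $d\sigma_{\mu\nu}$ on the regular part of the contractible overlap. There we put
\[
W'_{\mu\nu}=\iota_\mu(\phi+\sigma_{\mu\nu})\,W^\circ_{\mu\nu}\,\iota_\nu(\phi)^{-1},
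\]
which does not depend on $\phi$. It extends across $Y$. Indeed, $\pi_\mu$ and $\pi_\nu$ are isomorphic near a point of $Y$, and two isomorphisms on a connected regular set differ by a scalar.

The $W'_{\mu\nu}$ satisfy \eqref{eq:cocycle} with the extra factor $\exp i(\sigma_{\mu\nu}+\sigma_{\nu\rho}+\sigma_{\rho\mu})$. A local equation of $Y$ in $X'$ is $z_1^{m_Y}$. So the cocycle in this exponent represents $2\pi\sum_Y\frac{j_Y+k_{Y,j_Y}}{m_Y}[Y]$. The automorphisms of the $\pi_\mu$ form the constant sheaf $\mathbb S$. Hence a system exists exactly when the total cocycle is trivial in $H^2(X',\mathbb S)=\Hom(H_2(X',\Z),\mathbb S)$. Since $H_2(X',\Z)$ is finitely generated, this is the stated condition.
\end{proof}

\begin{lemma}\label{lem:twist}
Let $N(\chi)$ be unitary and let $\chi'$ be a linear character of $G/G_{\rm ref}$. On the regular part of $V/G$, the local isomorphisms $N(\chi)\to N(\chi\chi')$ have monodromy $\chi'$, up to the convention for its orientation.
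\end{lemma}
\begin{proof}
The module $N(\chi\chi')$ is the twist of $N(\chi)$ by the automorphism $fg\mapsto\chi'(g)fg$. Let $m$ be the order of $\chi'$. Near a regular orbit, this automorphism acts on symbols as conjugation by a locally constant function which transforms by $\chi'^{-1}$. So it equals $\Ad u$, by Proposition \ref{prop:lift}(2). Since $u^m$ is central, we may assume that $u^m=1$. Then the symbol of $u$ is again such a locally constant function, and it determines $u$. Thus $u$ has the monodromy of its symbol.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Suppose that the distance is $O(\hbar^\infty)$. After splitting $I$, Lemma \ref{lem:obstruction} gives a system of a unitary type $j$. On each ball $B_\mu/G_\mu$ take the module $N(\chi_\mu)$, with $\chi_\mu$ of type $j$. By Theorem \ref{thm:local}(3) and Lemma \ref{lem:rankone}, it is locally isomorphic to the system over $X'$. By \eqref{eq:pi1}, the monodromy of these isomorphisms is a character of $G_\mu$ which is trivial on reflections. We may assume that it does not depend on $\hbar$. By Lemma \ref{lem:twist}, we can make it trivial by changing $\chi_\mu$.

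We obtain isomorphisms $W_{\mu\nu}:N(\chi_\nu)\to N(\chi_\mu)$ over $X'$ which satisfy the cocycle condition. Near any other point of the overlap, the two modules are $N(\chi)$ and $N(\tilde\chi)$ for two characters of type $j$ of its isotropy group. Lemma \ref{lem:twist} forces $\chi=\tilde\chi$. So $W_{\mu\nu}$ is a scalar on the regular part and extends. Now
\[
\pi(a)=\big(W_{\mu\nu}(\psi_\mu a\psi_\nu^*)\big)_{\mu,\nu}
\]
is a module over $\cA_X(X)$ on $\bigoplus_\mu N(\chi_\mu)$. On $B_\mu/G_\mu$, the row $W_\mu(a)=(W_{\mu\nu}(a\psi_\nu^*))_\nu$ is an isomorphism $\pi\to N(\chi_\mu)$.

By Lemma \ref{lem:energy} we may truncate to degrees $d\le C/\hbar$. Let $\cH_\hbar$ be the spectral subspace $\{\pi(1)\ge1/2\}$. Put $M_\mu=W_\mu(\psi_\mu s_0(1)^{-1/2})$, with $s_0$ as in \eqref{eq:section}. The compression to $\cH_\hbar$ of
\[
\sum_\mu M_\mu^*\op(\phi_\mu a)M_\mu
\]
is a continuous linear representative $Q_\hbar(a)$ of $\pi(s(a))$. Multiplying on both sides by $Q_\hbar(1)^{-1/2}\equiv1$ makes it unital. The product estimates follow from the Banach--Steinhaus theorem.

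If $C>\|a\|_{C^0}$, then $C^2-a^*a=b^*b$ in $A$, so $\|Q_\hbar(a)\|^2\le C^2+O(\hbar)$. Near a regular point $\pi$ is the ordinary Weyl calculus, and coherent states give the matching lower bound.

For $f\in C^\infty(X)$ consider $(2\pi\hbar)^n\operatorname{Tr}Q_\hbar(f)$. These functionals are bounded, and each limit point is a positive measure on $X$. On $X^\circ$ it is $\rk\cE\cdot\omega^n/n!$, by the trace formula of the Weyl calculus. By Lemma \ref{lem:energy}, its mass on a ball $\{|z|^2<t\}/G$ is at most
\[
\lim\ (2\pi\hbar)^n\,r\sum_{\hbar d\le t}\dim M(\chi)^d=r\,(2\pi t)^n/n!,
\]
where $r=\rk\cE/|G|$. This is already the mass of the regular part of the ball. So $X\setminus X^\circ$ has no mass, and $f=1$ gives the dimension formula.

Conversely, a matrix realization defines a module $\pi$ over $\cA_X(X)$ by Borel summation. By Theorem \ref{thm:local}(1), finitely many balls cover $X$ on each of which $\pi\cong\bigoplus L(\tau)\otimes\cK_\tau$. By Theorem \ref{thm:local}(3), near regular points $\pi$ is a sum of $R=\sum\rk L(\tau)\dim\cK_\tau$ copies of the Weyl calculus. As $X$ is connected, $R$ is the same for all balls when $\hbar$ is small. The condition on norms gives $R\ge1$. The trace formula, applied to cutoffs exhausting $X^\circ$, and the condition on dimensions give $R\le1$.

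So on each ball there is exactly one simple summand of nonzero rank, and it has rank one. After splitting $I$, it does not depend on $\hbar$. By Lemma \ref{lem:rankone} it is some $N(\chi)$, and near a generic point of a hyperplane $H$ it becomes the simple unitary module $M(\chi|_{G_H})$. The types of these characters agree on overlaps, so they define a unitary type $j$. By Theorem \ref{thm:local}(1), the isomorphisms on overlaps preserve the rank one summands. These summands therefore form a system of type $j$, and Lemma \ref{lem:obstruction} finishes the proof.
\end{proof}

\begin{remark}
Every real $k$ can be realized for all small $\hbar$, with a suitable bounded $\alpha_\hbar$. If $[\omega]\in2\pi\Lambda$, a constant $\alpha$ works for $\hbar=1,1/2,1/3,\dots$, and one may take $\alpha=0$ when all $k_{Y,l}\ge0$. A constant $\alpha$ never works on an interval $(0,\hbar_0]$, since $[\omega]\ne0$.

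If the isotropy groups are abelian, (ii) follows from (i), because $M(\chi)$ is a tensor product of modules in one variable. For $\Z_2$, the type $j_Y=0$ is allowed when $k_Y>-1$, and $j_Y=1$ is allowed when $k_Y<1$. For nonabelian groups there can be isolated extra branches. For example, let $X$ be the $n$-th symmetric power of a closed surface. By \cite[Sections 4 and 5]{ES}, the type $0$ is unitary for $k>-2/n$ and for $k=-2/m$ with $3\le m\le n$, but not for generic $k<-2/n$.
\end{remark}

\begin{remark}\label{rmk:spherical}
After replacing $\cE$ by a multiple, we may assume that it contains a trivial line bundle. The corresponding projection lifts to a projection in $\cA_X(X)$. Its corner is a family of star products on $C^\infty(X)$, and a matrix realization compresses to this corner. At $k=0$ the corner is Morita equivalent to the whole algebra over $\C((\hbar))$, because the crossed product of the Weyl algebra with $G$ is simple. So the deformation of the corner is also nontrivial. For isotropy $\Z_2$, expanding in $k$ gives a formal deformation of the kind constructed in \cite{HT}. Since the family is entire, one may also substitute any power series in $\hbar$ for $k$ and $\alpha$.
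\end{remark}

\section{Proof of Theorem \ref{thm:local}}\label{sec:proof}

The proof has three steps. In the first we build an isomorphism from its restriction to the ground states. This takes about $1/\hbar$ applications of the creation operators, and the point is that the errors grow only polynomially. In the second step we find the ground states. In the third we identify them at other points by an index computation.

Let $\pi$ be a module near $0$. Choose $\varepsilon>0$ and a cutoff $\psi$ equal to $1$ on $\{|z|^2\le4\varepsilon\}$. Choose representatives of
\[
Z_\mu=\pi(\psi z_\mu),\qquad \Gamma_g=\pi(\psi g),
\]
and self-adjoint representatives of
\[
\sE=4\varepsilon+\pi(\psi^*(\be-4\varepsilon)\psi),\qquad \sN=4\varepsilon+\pi(\psi^*(\bn-4\varepsilon)\psi).
\]
By Lemma \ref{lem:energy}, on $\{\sE\le3\varepsilon\}$ and on $\{\sN\le3\varepsilon\}$, every identity of $\HH$ holds for these operators up to negligible errors. In particular $\sN\ge-O(\hbar^\infty)$ and $\sE\ge-\hbar\|c\|-O(\hbar^\infty)$.

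Fix $f\in C_c^\infty(\R,[0,1])$ equal to $1$ on a large interval around $0$, and put $f_d=f(\sE/\hbar-d)$. Duhamel's formula for $e^{it\sE/\hbar}$ gives $f_dZ_\mu\equiv Z_\mu f_{d-1}$. Here and below, errors are uniform in $d\le2\varepsilon/\hbar$.

\subsection{Step I}
\begin{lemma}\label{lem:extend}
Suppose that $\sN$ is negligible on $\cK=\{\sN<\delta\hbar\}$ for some $\delta>0$. Let $L$ be a unitary module and $W_0:L^0\to\cK$ a unitary map with $\Gamma_gW_0\equiv W_0g$. Then $W_0$ extends to an isomorphism $L\to\pi$ near $0$.
\end{lemma}
\begin{proof}
Since $\sN\equiv\sum Z_\mu Z_\mu^*$ on $\cK$, we have $Z_\mu^*W_0\equiv0$. For $T:L^{d-1}\to\cH$ put
\[
\Theta_d(T)=f_d\sum_\mu Z_\mu Tz_\mu^*\,\bn^{-1}:L^d\to\cH.
\]
The row $(f_dZ_\mu)$ has norm at most $\sqrt{\hbar(d+C)}$, and the column $(z_\mu^*\bn^{-1})$ has norm $\|\bn^{-1}\|^{1/2}$. By \eqref{eq:n}, $\|\Theta_d\|\le1+C/d$. The product of these bounds for $d\le2\varepsilon/\hbar$ is at most a fixed power of $1/\hbar$. We obtain the following principle.

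\smallskip
$(*)$ \emph{Suppose that $T_d$ is negligible for each fixed $d$, and that $\|T_d\|\le(1+C/d)\|T_{d-1}\|+O(\hbar^\infty)$ uniformly for large $d$. Then $T_d$ is uniformly negligible.}
\smallskip

Define $W_d=\Theta_d(W_{d-1})$. These operators are polynomially bounded. The errors $T_d=\sE W_d-W_d\be$ satisfy $T_0\equiv0$ and $T_d\equiv\Theta_d(T_{d-1})$, so they are negligible. Hence the factors $f_d$ may be dropped or inserted below. In particular
\begin{equation}\label{eq:rec}
W_d\,\bn\equiv\sum Z_\mu W_{d-1}z_\mu^*.
\end{equation}

Put $D_{\nu,d}=Z_\nu W_d-W_{d+1}z_\nu$. Multiply \eqref{eq:rec} for $d+1$ on the right by $z_\nu$, and use $z_\mu^*z_\nu=z_\nu z_\mu^*+\hbar\kappa_{\mu\nu}$. This gives
\[
D_{\nu,d}\,\bn+\hbar\sum_\mu D_{\mu,d}\,\kappa_{\mu\nu}\equiv\sum_\mu Z_\mu D_{\nu,d-1}z_\mu^*.
\]
So $\max_\nu\|D_{\nu,d}\|$ satisfies the inequality in $(*)$.

For fixed $d$, $W_d$ is a finite sum $\sum q(Z)W_0R_q$. Here the $q$ are monomials, the $R_q:L^d\to L^0$ are polynomially bounded, and $\sum q(z)R_q=1$. For monomials of equal degree, normal ordering gives
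\begin{equation}\label{eq:gram}
W_0^*\,q'(Z)^*q(Z)\,W_0\equiv q'(z)^*q(z)\quad\text{on }L^0.
\end{equation}
It follows that $D_{\nu,d}^*D_{\nu,d}\equiv0$. By $(*)$, the operator $W=\bigoplus W_d$ satisfies $Z_\nu W\equiv Wz_\nu$ below the top degree.

We also get a uniqueness statement.

\smallskip
$(**)$ \emph{Let $T:L\to\cH$ be polynomially bounded and negligible on $L^0$. Suppose that $Z_\mu T\equiv Tz_\mu$ and $\sE T\equiv T(\be+\hbar s)$, with $|s|\le1$, up to some degree $\le2\varepsilon/\hbar$. Then $T$ is negligible up to that degree.}
\smallskip

Indeed, its components satisfy $T_d\equiv\Theta_d(T_{d-1})$. The same holds when the target is a unitary module with its own generators. Apply $(**)$ in turn to $\Gamma_gWg^{-1}-W$, to $Z_\nu^*W-Wz_\nu^*$, and to $W^*W-1$. In each case the hypotheses follow from the relations and the preceding cases. Discard the degrees above $3\varepsilon/(2\hbar)$. Then $W^*W\equiv1$, and $W$ intertwines all generators below the top degree.

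To prove surjectivity, put $T_d=f_d(1-WW^*)$ for $d\le\varepsilon/\hbar$. Then $T_d\equiv T_d^*$ and
\[
\sN T_d\equiv\sum Z_\mu T_{d-1}Z_\mu^*.
\]
Up to negligible errors, the range of $T_d$ is orthogonal to $\cK$, and $\sN\ge\hbar\max(\delta,d-C)$ on it. So
\[
\max(\delta,d-C)\,\|T_d\|\le(|d|+C)\,\|T_{d-1}\|+O(\hbar^\infty).
\]
The lower bound on $\sE$ gives $T_d=0$ for $d<-C$. By $(*)$, $WW^*\equiv1$ on $\{\sE\le\varepsilon\}$.

By Lemmas \ref{lem:energy} and \ref{lem:generators}, $\pi(b)W\op(a)\equiv\pi(ba)W$ for $b$ supported in $\{|z|^2<\varepsilon\}$. Let $a$ be supported in $\{|z|^2<\varepsilon/4\}$, and take $b=1$ on $\{|z|^2\le\varepsilon/2\}$. Lemma \ref{lem:energy} allows us to drop $\pi(b)$, so $W\op(a)\equiv\pi(a)W$. Thus $W$ defines an isomorphism on this ball.
\end{proof}

\subsection{Step II}
We prove parts (1) and (2). Let $\Pi$ project on $\{\sN\le\hbar/2\}$. For an irreducible $\sigma$, let $\Gamma_\sigma$ be the isotypic idempotent written in the $\Gamma_g$. For a monomial $q$ of degree $M$, the operator $T=q(Z^*)\Gamma_\sigma\Pi$ satisfies
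\[
(\sE+\hbar M+\hbar c_\sigma)\,T\equiv T\,\sN.
\]
Sylvester's inequality and summation over $\sigma$ show that $q(Z^*)\Pi\equiv0$ as soon as $M>2\|c\|+1/2$.

Consider situation (F), and put $\Delta(t)=\prod_\tau(t+c_\tau)$. A vector of low energy which is killed by all $Z_\mu^*$ is killed by $\Delta(\sE/\hbar)$, up to negligible errors. By induction on $M$,
\[
\prod_{0\le l<M}\Delta(\sE/\hbar-l)\ \Pi\equiv0.
\]
Decomposing again by the $\Gamma_\sigma$, we see that a fixed polynomial in $\sN/\hbar$ is negligible on the range of $\Pi$. So the spectrum of $\sN/\hbar$ below $1/2$ lies within $O(\hbar^\infty)$ of a fixed finite set. Hence $\sN$ is negligible on $\cK=\{\sN<\delta\hbar\}$ for some $\delta>0$.

Up to negligible errors, the $\Gamma_g$ preserve $\cK$ and form a unitary representation on it. By correcting the matrix units of $\C G$ we obtain a true representation, $\cK=\bigoplus\tau\otimes\cK_\tau$. Suppose that $\cK_\tau\ne0$ for arbitrarily small $\hbar$. Then the normal ordering identity \eqref{eq:gram} shows that the form on $M(\tau)$ is nonnegative, so $L(\tau)$ is unitary. Lemma \ref{lem:extend} gives the first claim of (1).

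Let $S:L\to L'$ be an intertwiner near $0$, in either situation. By Lemma \ref{lem:energy}, $S(\psi)$ commutes with the generators in degrees $d\le2\varepsilon/\hbar$. So it restricts to a $G$-map $L^0\to L'^0$, which extends to a module map $\tilde S$. By $(**)$, $S(\psi)\equiv\tilde S$ in these degrees. Hence $S(a)=\tilde S\op(a)$ for $a$ supported near $0$. The germ determines $\tilde S$, since every cutoff equal to $1$ near $0$ acts on $L'^0$ as $1+O(\hbar^{1/2})$. This proves (1).

In situation (C) we can take $M=1$, so $\sN$ is negligible on $\cK=\{\sN<\hbar/2\}$. Because of this gap, $\cK$ depends continuously on $p$. By (1), at $p=0$ it is the trivial representation, and the given isomorphism corresponds to a unit vector in it. So $\cK$ is the trivial representation for all $p$. Extend the unit vector continuously over the ball $K$ and apply Lemma \ref{lem:extend}. This proves (2).

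\subsection{Step III}
We prove part (3). Two lifts differ by an inner automorphism. So it is enough to treat the lifts (a) and (b) in the proof of Proposition \ref{prop:lift}. In case (a) we have a path of automorphisms. The operator $\sN$ is norm continuous along the path, and the gap found in Step II is uniform. So the $G$-module $\cK$ does not change.

In case (b), part (1) shows that $L$ is isomorphic near $y$ to a unitary module $L'$ for $G_y$. Let $\iota_\mu$ be the contractions on the exterior algebra generated by the $z_\mu$. On the Koszul complex of $L$ consider the odd self-adjoint operator
\[
D_y=\sum_\mu(z_\mu-y_\mu)\,\iota_\mu+(z_\mu^*-\bar y_\mu)\,\iota_\mu^*.
\]
It satisfies $D_y^2=\sum(z_\mu-y_\mu)(z_\mu^*-\bar y_\mu)+O(\hbar)$. The operator $D_0$ has compact resolvent, and its $G$-index is
\[
\operatorname{ind}L=\sum_q(-1)^q\operatorname{Tor}_q^{\C[V]}(L,\C).
\]
This expression is additive in $L$ and takes $M(\tau)$ to $\tau$. So it determines the composition factors, and $\operatorname{ind}\Res_yL=(\operatorname{ind}L)|_{G_y}$. Since $D_y-D_0$ is bounded and $G_y$-invariant, the $G_y$-index of $D_y$ is $\operatorname{ind}\Res_yL$.

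Let $D'$ be the operator $D_0$ of $L'$. Its nonzero spectrum lies outside $(-\delta\sqrt\hbar,\delta\sqrt\hbar)$ for some $\delta>0$. Let $U:L\to L'$ be the value of the isomorphism on a section whose symbol is a $G_y$-invariant cutoff function at the point $y$. We truncate $U$ to degrees $d\le C/\hbar$ and average it over $G_y$. The generators for $G_y$ have the symbols $z_\mu-y_\mu$, so
\[
UD_y-D'U=O(\hbar).
\]

Let $\xi$ be a unit vector in $\{|D_y|\le\delta\sqrt\hbar/2\}$. The formula for $D_y^2$ and the commutation relations give $\|(v-v(y))\xi\|\le C|v|\sqrt\hbar$. Hence $\op(\phi)\xi=\phi(y)\xi+O(\sqrt\hbar)$ for $\phi\in\cM$, and so $U^*U\xi=\xi+O(\sqrt\hbar)$. In the same way $UU^*=1+O(\sqrt\hbar)$ on $\ker D'$.

It follows that $U$ and $U^*$, composed with the spectral projections, embed each of $\{|D_y|\le\delta\sqrt\hbar/2\}$ and $\ker D'$ in the other as graded $G_y$-modules. The first space is finite dimensional, so $L'$ has finite length and $\operatorname{ind}L'=\operatorname{ind}\Res_yL$. This proves (3). \qed

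\begin{thebibliography}{PPTT}
\bibitem[An]{An} R. F. V. Anderson, \emph{The Weyl functional calculus}, J. Funct. Anal. 4 (1969).
\bibitem[Ar]{Ar} M. A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. 64 (1968).
\bibitem[BE]{BE} R. Bezrukavnikov, P. Etingof, \emph{Parabolic induction and restriction functors for rational Cherednik algebras}, Selecta Math. 14 (2009).
\bibitem[BMS]{BMS} M. Bordemann, E. Meinrenken, M. Schlichenmaier, \emph{Toeplitz quantization of K\"ahler manifolds and $gl(N)$, $N\to\infty$ limits}, Comm. Math. Phys. 165 (1994).
\bibitem[CR]{CR} M. Combescure, D. Robert, \emph{Coherent states and applications in mathematical physics}, Springer, 2012.
\bibitem[De]{De} P. Deligne, \emph{D\'eformations de l'alg\`ebre des fonctions d'une vari\'et\'e symplectique: comparaison entre Fedosov et De Wilde, Lecomte}, Selecta Math. 1 (1995).
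\bibitem[DE]{DE} V. Dolgushev, P. Etingof, \emph{Hochschild cohomology of quantized symplectic orbifolds and the Chen--Ruan cohomology}, Int. Math. Res. Not. (2005).
\bibitem[DO]{DO} C. Dunkl, E. Opdam, \emph{Dunkl operators for complex reflection groups}, Proc. London Math. Soc. 86 (2003).
\bibitem[E]{E} P. Etingof, \emph{Cherednik and Hecke algebras of varieties with a finite group action}, Mosc. Math. J. 17 (2017).
\bibitem[EG]{EG} P. Etingof, V. Ginzburg, \emph{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. 147 (2002).
\bibitem[ES]{ES} P. Etingof, E. Stoica, \emph{Unitary representations of rational Cherednik algebras}, with an appendix by S. Griffeth, Represent. Theory 13 (2009).
\bibitem[F]{F} B. Fedosov, \emph{Deformation quantization and index theory}, Akademie Verlag, 1996.
\bibitem[GS]{GS} V. Guillemin, S. Sternberg, \emph{Semi-classical analysis}, International Press, 2013.
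\bibitem[HT]{HT} G. Halbout, X. Tang, \emph{Dunkl operator and quantization of $\Z_2$-singularity}, arXiv:0908.4301.
\bibitem[Ka]{Ka} M. Kapranov, \emph{Noncommutative geometry based on commutator expansions}, J. Reine Angew. Math. 505 (1998).
\bibitem[KM]{KM} M. Karasev, V. Maslov, \emph{Asymptotic and geometric quantization}, Russian Math. Surveys 39 (1984).
\bibitem[MM]{MM} X. Ma, G. Marinescu, \emph{Toeplitz operators on symplectic manifolds}, J. Geom. Anal. 18 (2008).
\bibitem[P]{P} J. Pardon, \emph{Enough vector bundles on orbispaces}, Compos. Math. 158 (2022).
\bibitem[PPTT]{PPTT} M. Pflaum, H. Posthuma, X. Tang, H.-H. Tseng, \emph{Orbifold cup products and ring structures on Hochschild cohomologies}, Commun. Contemp. Math. 13 (2011).
\bibitem[SSS]{SSS} A. Sharapov, E. Skvortsov, A. Sukhanov, \emph{Deformation quantization of the simplest Poisson orbifold}, arXiv:2207.08916.
\bibitem[V]{V} A. Vitanov, \emph{Construction of sheaves of Cherednik algebras via formal geometry}, arXiv:1901.11077.
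\bibitem[Z]{Z} M. Zworski, \emph{Semiclassical analysis}, Amer. Math. Soc., 2012.
\end{thebibliography}

\end{document}
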